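\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathbb{P}_{\mathcal T}}
\newcommand{\ET}{\mathbb{E}_{\mathcal T}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{When are cascading failures scale-free?\\ A percolation criterion for arbitrary networks under critical loading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critically loaded cascade of edge failures of Sloothaak and Federico, and determine for every connected graph the range in which the failure size is scale-free. The topology enters through one random variable $H$, an explicit integral of the size of the percolation cluster of a random edge. The $k^{-1/2}$ tail holds at all multiples of a threshold $k$ if and only if $H^2/k$ diverges in probability, and it is cut off exponentially beyond $H^2$. On a graph with $m$ edges, the mean failure size is an explicit constant times $\E[H]$, up to an error $O(\log m)$. No giant component is needed. The power law holds on all connected graphs for $k\ll(\log m)^2$, on uniform random trees it ends at $\sqrt m$, and every cutoff between $(\log m)^2$ and $m$ occurs. For the cycle of stars, where simulations had suggested that universality fails, we derive the exact shape of the cutoff.
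\end{abstract}

\section{Introduction}
When a line in a loaded network fails, the remaining lines must carry more, and some of them may fail in turn. The sizes of such cascades, for instance blackouts in power grids, often follow a power law, even when the degrees of the network do not. A basic problem is to understand which networks produce this behavior, and up to what size.

Dobson, Carreras and Newman~\cite{DCN04,DCN05} obtained a power law from critical loading in a model without topology, and related it to a branching process. Its robustness under changes of the load was studied in~\cite{SBZ16,SWZ17}. The difficulty on a graph is that the cascade breaks the network into islands, which changes the way the load is shared. Sloothaak, Borst and Zwart~\cite{SBZ17} analyzed a single immediate split into two stars. Sloothaak and Federico~\cite{SF} then formulated a critical loading mechanism for general graphs. They proved a $k^{-1/2}$ tail for the connected configuration model with $m$ edges when $1\ll k\ll m^{1-\delta}$. They conjectured that the tail persists on graphs that have a unique giant component and do not disconnect early. Their simulations suggested that the second condition may be unnecessary, and that the behavior is different on a cycle of stars. Another explanation of heavy tails on general graphs, based on heavy-tailed inputs instead of criticality, is developed in~\cite{JSV,JSVZ}.

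In this paper we give a necessary and sufficient condition for scale-free behavior in the model of~\cite{SF}. It follows from estimates that hold uniformly over all connected graphs, including those in which the cascade runs in many islands at once.

\subsection{Model description}
Fix $\theta>0$. Let $G$ be a connected graph with $m>\max\{1,\theta\}$ edges, where loops and multiple edges are allowed. The size of a component is its number of edges, and isolated vertices are ignored. The edges have independent \emph{surplus capacities} $U_e$, uniform on $[0,1]$, and initially all carry the additional load $\theta/m$.

Consider a component with $N$ edges and additional load $l$. If its smallest surplus capacity is at least $l$, the cascade stops there. Otherwise the edge with that capacity fails, and the load on the other $N-1$ edges becomes
\begin{align}\label{eq:load}
l+\frac{1-l}{N}.
\end{align}
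The rule is then applied to each remaining piece of the component. This is the critical load surge mechanism of~\cite{SF}, with the order of failures used in~\cite[Section~2.1]{SF}. The \emph{failure size} $A$ is the total number of failed edges. The tail found in~\cite{SBZ16,SF} is
\[
\Pi(k):=\frac{2\theta}{\sqrt{2\pi}}\,k^{-1/2}.
\]

We describe $A$ in terms of ordinary percolation. Remove every edge $e$ at time $-\log(1-U_e)$, regardless of any load. At time $t$ this gives bond percolation with removal probability $1-e^{-t}$. Let $\be$ be an independent, uniformly chosen edge and $\zeta$ its removal time. Write $\Cl_t$ for the edge set of the component of $\be$ at time $t$, with $\Cl_t=\emptyset$ for $t\ge\zeta$. Define
\begin{align}\label{eq:H}
H:=\int_0^\zeta\Big(\int_0^t\frac{ds}{|\Cl_s|}\Big)^{-1/2}dt,
\qquad
I:=\int_0^\infty\sqrt{\frac{|\Cl_t|}{t}}\,dt .
\end{align}
We will see that $I\le H\le 2I$. The simpler variable $I$ can therefore replace $H$ wherever constants do not matter.

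\subsection{Notation}
Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive, depend only on $\theta$, and may change from line to line. Thresholds $k$ are positive integers, rounded up if needed. We write $a\wedge b$ for the minimum and $a\ll b$ for $a/b\to0$. We write $X_m=O_\Prob(a_m)$ if $X_m/a_m$ is tight, and $X_m=\Theta_\Prob(a_m)$ if $a_m/X_m$ is tight as well. The graph may be random, in which case probabilities also average over the graph. Appendix~\ref{app:list} lists the main variables.

\subsection{Main results}
Our main result says that, up to a bounded change of scale, the ratio of $\Prob(A\ge k)$ to $\Pi(k)$ is the probability that $H^2$ exceeds $k$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is an $L=L(\theta,\varepsilon)$ such that, for every connected graph and every $k\ge L$,
\[
\Prob\big(H>L\sqrt k\big)-\varepsilon\;\le\;\frac{\Prob(A\ge k)}{\Pi(k)}\;\le\;\Prob\big(H>\sqrt k/L\big)+\varepsilon .
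\]
\end{theorem}

The same variable controls the tail beyond the cutoff, and the mean.

\begin{theorem}\label{thm:mean}
For every connected graph and all $k,r\ge1$,
\begin{gather}
\Prob(A\ge k)\le Ck^{-1/2}\big(\Prob(H>r)+e^{-ck/r^2}\big),\label{eq:cutoff}\\
c\,\E[H\wedge\sqrt k]\le\E[A\wedge k]\le C\,\E[H\wedge\sqrt k],\label{eq:trunc}\\
\big|\E[A]-\theta\sqrt{2/\pi}\;\E[H]\big|\le C\log m.\label{eq:mean}
\end{gather}
\end{theorem}

Now take any sequence of connected graphs with $m\to\infty$, and thresholds $k=k_m\to\infty$. We say that \emph{the power law holds at $k$} if $\Prob(A\ge k)\sim\Pi(k)$.

\begin{corollary}\label{cor:iff}
\begin{enumerate}
\item[(a)] The power law holds at $xk$ for every fixed $x>0$ if and only if $H^2/k\to\infty$ in probability. Likewise, $\Prob(A\ge xk)=o(k^{-1/2})$ for every fixed $x>0$ if and only if $H^2/k\to0$ in probability.
\item[(b)] The power law holds at every $k$ with $1\ll k\ll m$ if and only if
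\begin{align}\label{eq:macro}
\lim_{\delta\downarrow0}\liminf_{m\to\infty}\Prob\big(|\Cl_\delta|\ge\delta m\big)=1 .
\end{align}
\item[(c)] If the distance between two independent uniform edges is $O_\Prob(\ell_m)$, where $\ell_m\ge1$, then the power law holds whenever $1\ll k\ll m/\ell_m$.
\item[(d)] Without any assumption, the power law holds whenever $1\ll k\ll(\log m)^2$.
\end{enumerate}
\end{corollary}

By part (c), every small-world network has scale-free failure sizes up to nearly linear thresholds, whatever its degrees. Part (d) is sharp, as the next theorem shows. The cycle of stars $CS(n,s)$ is a cycle on $n$ vertices with $s\ge0$ pendant edges at each vertex, so that $m=(s+1)n$. The case $s=4$ is the one simulated in~\cite{SF}.

\begin{theorem}\label{thm:CS}
Fix $s\ge0$, and let $\gamma=\gamma(s)$ be the constant in~\eqref{eq:gamma}. If $k\sim x(\gamma\log m)^2$ with $x\in(0,\infty)$, then on $CS(n,s)$, as $n\to\infty$,
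\[
\frac{\Prob(A\ge k)}{\Pi(k)}\longrightarrow\sum_{j\in\mathbb Z}(-1)^je^{-j^2/(2x)}\in(0,1).
\]
\end{theorem}

For general graphs we locate the cutoff but do not identify its shape. In particular, we do not compute the prefactor conjectured in~\cite{SF} for $k=\alpha m$. Under~\eqref{eq:macro}, Theorem~\ref{thm:main} shows only that $\Prob(A\ge\alpha m)/\Pi(\alpha m)$ is close to one when $\alpha$ is small and $m$ is large.

\subsection{Outline}
Section~\ref{sec:strategy} explains the proof and states the two propositions on which it rests. Section~\ref{sec:dis} treats the disintegration of the network. Section~\ref{sec:cascade} treats the cascade and proves Theorems~\ref{thm:main} and~\ref{thm:mean}. Section~\ref{sec:univ} contains the proofs of Corollary~\ref{cor:iff} and Theorem~\ref{thm:CS}, together with examples. Two computations are deferred to Appendix~\ref{app:proofs}.

\section{Proof strategy}\label{sec:strategy}
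As in~\cite{SF}, we separate the order in which edges are removed from the values of their capacities. Instead of following the largest component, we then follow all components simultaneously.

\subsection{Relation of the failure process and the cut-tree}
The \emph{cut-tree} $\T$ has the edges of $G$ as its vertices. Its root is the edge of smallest capacity. Deleting this edge leaves at most two components, and their cut-trees are the subtrees of the root. This is a version for graphs of the construction in~\cite{Ber,BM}.

Write $v\preceq e$ if $v$ is an ancestor of $e$ or $v=e$, and let $N_v=\#\{e:v\preceq e\}$. Thus $N_v$ is the size of the component of $v$ just before its removal. For every function $f$,
\begin{align}\label{eq:sum}
\sum_vf(v)=\sum_e\sum_{v\preceq e}\frac{f(v)}{N_v}.
\end{align}
We write $\PT$ and $\ET$ for conditioning on $G$ and $\T$. Let $U_v^-$ be the capacity of the parent of $v$, or zero if $v$ is the root, and put $B_v=(U_v-U_v^-)/(1-U_v^-)$.

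\begin{lemma}\label{lem:indep}
Under $\PT$ the $B_v$ are independent, and $B_v$ is distributed as the minimum of $N_v$ independent uniform variables.
\end{lemma}

\begin{proof}
The minimum $b$ of independent uniform variables is independent of its location. Given both, the map $u\mapsto(u-b)/(1-b)$ turns the other variables into independent uniform ones, and it preserves their order. Apply induction in each remaining component.
\end{proof}

If all strict ancestors of $v$ fail, let $l_v$ be the resulting load on the component of $v$, and define the \emph{slack} $W_v=(l_v-U_v^-)/(1-U_v^-)$. Otherwise put $W_v=0$. The root has slack $\theta/m$, and $v$ fails exactly on the event $F_v=\{B_v<W_v\}$. By~\eqref{eq:load}, each child of $v$ has slack
\begin{align}\label{eq:step}
W_v'=\one_{F_v}(Y_v+\Delta_v),\qquad Y_v=\frac{W_v-B_v}{1-B_v},\qquad\Delta_v=\frac{1-Y_v}{N_v}.
\end{align}
We use this definition of $W'_v$ at the leaves too. Note that $W_v<1$ for all $v$. Given $\T$, the cascade is thus a Markov chain indexed by $\T$ and absorbed at zero.

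\subsection{The height of an edge}
For $v\preceq e$, let $N_1>\dots>N_J$ be the sizes along the branch from $v$ to $e$. Put $N_{J+1}=0$ and $\sigma_j^2=\sum_{i\le j}N_i^{-2}$, and define
\begin{align}\label{eq:h}
h(v,e):=2\sum_{j=1}^J(N_j-N_{j+1})\sigma_j=\sum_{j=1}^J\frac{2}{N_j(\sigma_j+\sigma_{j-1})}.
\end{align}
The two sums agree by summation by parts. When $v$ is the root, we call $h(e):=h(v,e)$ the \emph{height} of $e$, and write $\sigma_e$ for $\sigma_J$. Heights increase along branches. Since the $N_j$ are distinct integers,
\begin{align}\label{eq:basic}
\frac1{N_j^2}\le\sigma_j^2\le\frac2{N_j},\qquad
\sum_j\frac{N_j-N_{j+1}}{N_j}\le1+\log m,\qquad
\frac{h(v,e)}2\le\sum_j\frac1{N_j\sigma_j}\le h(v,e).
\end{align}
In Section~\ref{sec:dis} we show that $\bh:=h(\be)$ is comparable to $H$.

To interpret the height, note that a surviving cascade has slack of order $\sigma_j$ at step $j$ of a branch. About $N_j\sigma_j$ edges are then overloaded, so one failure completes a fraction $1/(N_j\sigma_j)$ of a generation of overloaded edges. Hence $h(e)$ measures how many generations the branch to $e$ can support. A critical branching process of size $k$ has about $\sqrt k$ generations, which suggests comparing $\bh$ with $\sqrt k$.

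\subsection{Impact of the height on the failure process}
Let $Z(q)$ be the total progeny of a Galton--Watson process with $\Poi(1)$ offspring and $q$ ancestors, ancestors included. Put
\[
\psi_r(x)=\Prob\big(Z(\Poi(x))\ge r\big),\qquad\beta(r)=\sum_{n\ge r}(2\pi n^3)^{-1/2}.
\]
The Otter--Dwass formula~\cite{Dwass} states that $\Prob(Z(q)=n)=\frac qn\Prob(\Poi(n)=n-q)$ for $n\ge1$. This is at most $q(2\pi n^3)^{-1/2}$, and it gives $\Prob(Z(\Poi(x))=n)=x(x+n)^{n-1}e^{-x-n}/n!$. Consequently,
\begin{align}\label{eq:GW}
\Prob(Z(q)\ge r)\le q\beta(r),\qquad\psi_r(x)\le x\beta(r),\qquad\psi_r(\theta)\sim\theta\beta(r)\sim\Pi(r)\quad(r\to\infty).
\end{align}

Fix $R>0$. Split the edges into the shallow set $S=\{e:h(e)\le R\}$ and the deep set $D=\{e:h(e)>R\}$, and let $A_S$ and $A_D$ count the failures in each. The first proposition says that large cascades must come from deep edges.

\begin{proposition}\label{prop:upper}
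\begin{enumerate}
\item[(a)] $\Prob(A_D\ge r)\le\theta\beta(r)\Prob(\bh>R)$ for all $r>0$.
\item[(b)] $\E[A_S]\le C\,\E[\bh\wedge R]$.
\item[(c)] There is an absolute constant $C_0\ge1$ such that $\E[e^{A_S/(2K^2)}]\le e^{\theta/K}$ for $K=C_0R$.
\end{enumerate}
\end{proposition}

The second says that the deep edges contribute their full share, however the network fragments.

\begin{proposition}\label{prop:lower}
For all integers $k,r\ge1$,
\begin{enumerate}
\item[(a)] $\Prob(A\ge k)\ge\psi_{k+r}(\theta)\Prob(\bh>R)-Cr^{-1/2}(\sqrt k/R)^{2/3}$,
\item[(b)] $\E[A\wedge k]\ge c\,\E[\bh\wedge\sqrt k]$.
\end{enumerate}
\end{proposition}

For the lower bound we track the total slack that is destined for deep edges. This is a martingale, and a concavity argument shows that it survives at least as well as the branching process. The remaining danger is that the slack reaches the deep edges before $k$ failures have occurred. We show that if much of it did, then $\E[A\wedge k]$ would be of order $R$, whereas $\E[A\wedge k]=O(\sqrt k)$ on every graph.

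\section{Disintegration of the network}\label{sec:dis}
\subsection{Comparison with percolation}
Since $|\Cl_t|$ is non-increasing, for $t<\zeta$ we have
\[
\frac{t}{2|\Cl_{t/2}|}\le\int_0^t\frac{ds}{|\Cl_s|}\le\frac t{|\Cl_t|}.
\]
Inserting this in~\eqref{eq:H} gives $I\le H\le2I$.

\begin{lemma}\label{lem:compare}
Conditionally on $\T$ and $\be$,
\begin{align}\label{eq:compare}
\E[H]\le\bh,\qquad\E[1/H]\le\sqrt\pi/\bh,\qquad\E|H-\bh|\le2(1+\log m).
\end{align}
Moreover, $h(v,e)\le4h(e)$ whenever $v\preceq e$.
\end{lemma}

\begin{proof}
Let $N_1>\dots>N_J$ be the sizes along the branch from the root to $\be$. By Lemma~\ref{lem:indep}, $|\Cl_t|$ stays at $N_j$ for a time $\xi_j/N_j$, where the $\xi_j$ are independent unit exponentials. Put $V_j=\sum_{i\le j}\xi_i/N_i^2$. Integrating~\eqref{eq:H} over each of these intervals yields
\[
H=2\sum_jN_j\big(\sqrt{V_j}-\sqrt{V_{j-1}}\big)=2\sum_j(N_j-N_{j+1})\sqrt{V_j}.
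\]
The first bound follows from $\E\sqrt{V_j}\le\sigma_j$. Next, $H/\bh$ is a convex combination of the $\sqrt{V_j}/\sigma_j$, and each $V_j/\sigma_j^2$ is a convex combination of the $\xi_i$. Two applications of Jensen's inequality give $\E[\bh/H]\le\E[\xi_1^{-1/2}]=\sqrt\pi$. The third bound follows from~\eqref{eq:basic} and
\[
\E\big|\sqrt{V_j}-\sigma_j\big|\le\sqrt{\mathrm{Var}(V_j)}\big/\sigma_j\le1/N_j .
\]

For the last claim, condition on $\be=e$. Let $H'$ and $I'$ be the integrals~\eqref{eq:H} for the process $|\Cl_t|$ restarted when it first equals $N_v$. The bounds above apply to $H'$, with $h(v,e)$ in place of $\bh$, and $I'\le I$ by monotonicity. Hence
\[
h(v,e)\le\sqrt\pi\,\E[H']\le2\sqrt\pi\,\E[I]\le2\sqrt\pi\,h(e).\qedhere
\]
\end{proof}

By Markov's inequality, for all $M,r>0$,
\begin{align}\label{eq:ratio}
\Prob(H>M\bh)\le1/M,\qquad\Prob(H<\bh/M)\le\sqrt\pi/M .
\end{align}
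In particular, $H\ge\bh/4$ with conditional probability at least $1/2$. Together with Jensen's inequality, this gives
\begin{align}\label{eq:transfer}
\Prob(\bh>4r)\le2\Prob(H>r),\qquad\tfrac18\E[\bh\wedge r]\le\E[H\wedge r]\le\E[\bh\wedge r].
\end{align}

\subsection{A lower bound for all graphs}
\begin{lemma}\label{lem:log}
For every connected graph, $\Prob(\bh\le\frac17\log m)\le m^{-1/7}$.
\end{lemma}

\begin{proof}
For $l\ge0$, let $n_l$ be the number of $v\preceq e$ with $N_v$ in the dyadic class $[2^l,2^{l+1})$. The first sum in~\eqref{eq:h} can be written as an integral, which we split over the intervals $(2^{l-1},2^l]$:
\[
h(e)=2\int_0^\infty\Big(\sum_{v\preceq e:\,N_v\ge x}N_v^{-2}\Big)^{1/2}dx\ge\frac12\sum_l\sqrt{n_l}.
\]
A vertex of $\T$ has at most one child in its own class. So if the branch to $e$ visits $b$ classes, then $e$ is determined by the ordered list of nonzero $n_l$ and by $b-1$ binary choices. Since $\sum_{n\ge1}e^{-3\sqrt n}\le\int_0^\infty e^{-3\sqrt x}dx=2/9$,
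\[
\sum_e\exp(-6h(e))\le\sum_{b\ge1}2^{b-1}(2/9)^b<1 .
\]
Thus at most $m^{6/7}$ edges have height at most $\frac17\log m$.
\end{proof}

\section{Cascading failure process}\label{sec:cascade}
In Sections~\ref{sec:branch}--\ref{sec:lowerproof} we fix $\T$ and work under $\PT$. Propositions~\ref{prop:upper} and~\ref{prop:lower} follow from their conditional versions by averaging. Note that $\PT(\bh>R)=|D|/m$.

\subsection{The slack along one branch}\label{sec:branch}
Consider one step~\eqref{eq:step} with size $N$ and slack $w\in[0,1)$, and drop the index $v$.

\begin{lemma}\label{lem:step}
For every continuously differentiable $f$,
\begin{align}\label{eq:identity}
f(w)=f(0)\Prob(F^c)+\E\big[\one_F\big(f(Y)+\Delta f'(Y)\big)\big].
\end{align}
In particular, $\E[W']=w$ and $\E[(W')^2]=w^2+\E[\one_F\Delta^2]$.
\end{lemma}

\begin{proof}
For $0\le y\le w$ we have $\Prob(Y\le y)=q(y):=((1-w)/(1-y))^N$, and $\Prob(F^c)=q(0)$. Since $(1-y)q'(y)/N=q(y)$, the expectation in~\eqref{eq:identity} equals $\int_0^w(fq)'(y)\,dy=f(w)-f(0)q(0)$. For the last claim, take $f(x)=x$ and $f(x)=x^2$.
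\end{proof}

The slack is therefore a martingale along every branch. Take a branch with sizes $N_1>\dots>N_J$, starting at any vertex with slack $W_1=w$. Write $W_{j+1}$ for the slack after step $j$, and $p_j$ for the probability that the $j$th edge fails. Put $P_j=\sum_{i\le j}p_i/N_i^2$. On $F$ we have $0\le N^{-2}-\Delta^2\le2W'/N^2$, so Lemma~\ref{lem:step} gives
\begin{align}\label{eq:second}
0\le w^2+P_j-\E[W_{j+1}^2]\le2w\sigma_j^2 .
\end{align}

\begin{lemma}\label{lem:moments}
For odd $q\ge1$ we have $\E[W_{j+1}^q]\le C_qw(w+\sigma_j)^{q-1}$, where $C_q$ depends only on $q$. Moreover, $p_j\le Cw/\sigma_j$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
The case $q=1$ is the martingale property. For $q\ge3$, identity~\eqref{eq:identity} and Taylor's theorem give
\[
\E[W_{i+1}^q]-\E[W_i^q]\le\binom q2N_i^{-2}\,\E[W_{i+1}^{q-2}].
\]
Sum over $i\le j$ and use induction on $q$.

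The second claim is trivial if $w\ge\sigma_j$. Otherwise the Cauchy--Schwarz inequality and the cases $q=1,3$ give $\E[W_{j+1}^2]\le Cw\sigma_j$. As $p_i$ is non-increasing and $\sigma_j\le\sqrt2$, it follows from~\eqref{eq:second} that $p_j\sigma_j^2\le P_j\le Cw\sigma_j$.
\end{proof}

First-passage bounds of this form are known for sums of independent, non-identically distributed variables~\cite{DSW18,DSW20}. For~\eqref{eq:mean} we need the following sharp estimate, which is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:sharp}
If $N_1=m$ and $w=\theta/m$, then $\big|P_j-2\sqrt{2/\pi}\,w\sigma_j\big|\le Cw/N_j$ for all $j\le J$.
\end{lemma}

\subsection{Comparison with a branching process}
The next lemma shows that the branching approximation of~\cite{DCN04} provides an upper bound on every cut-tree.

\begin{lemma}\label{lem:dom}
Given $W_v=w$, the number of failures in the subtree rooted at $v$ is stochastically dominated by $Z(\Bin(N_v,w))$. Consequently,
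\begin{align}\label{eq:apriori}
\PT(A\ge k)\le Ck^{-1/2},\qquad\ET[A\wedge k]\le C\sqrt k .
\end{align}
\end{lemma}

\begin{proof}
We use induction on $N=N_v$, the case $N=1$ being clear. Given $W'$, the subtrees of the children of $v$ evolve independently, and their sizes add up to $N-1$. The number of failures is thus dominated by $\one_F(1+Z(\Bin(N-1,W')))$.

Realize $B$ as the minimum of $N$ independent uniform variables. Let $Q$ count those below $w$, and $Q^+$ those below $w+(1-w)/N$. Then $F=\{Q\ge1\}$. On $F$, the law of $Q^+-1$ given $B$ is $\Bin(N-1,W')$. On the other hand, the law of $Q^+-Q$ given $Q$ is $\Bin(N-Q,1/N)$. For $Q\ge1$ this is dominated by $\Poi(1)$, because $\Bin(1,1/N)$ is dominated by $\Poi(1/(N-1))$. Since $1+Z(q-1+\Poi(1))$ has the law of $Z(q)$ for $q\ge1$, the induction is complete. The bounds~\eqref{eq:apriori} follow from~\eqref{eq:GW}.
\end{proof}

The comparison in the other direction uses the following inequality.

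\begin{lemma}\label{lem:psi}
For every integer $r\ge1$, the function $\psi_r$ is concave, and
\[
\psi_{r-1}(y+\delta)\ge\psi_r(y)+\delta\psi_r'(y)\qquad\text{for }y\ge0,\ 0\le\delta\le1 .
\]
\end{lemma}

\begin{proof}
View the ancestors as the points of a Poisson process on $[0,x]$, and condition on the last one. This gives $\psi_r(x)=\int_0^xe^{y-x}\psi_{r-1}(y+1)\,dy$, where $\psi_0\equiv1$. Equivalently,
\[
\psi_r(0)=0,\qquad\psi_r'(x)+\psi_r(x)=\psi_{r-1}(x+1).
\]
Suppose that $\psi_{r-1}$ is concave. Then $\psi_r''(0)=\psi_{r-1}'(1)-\psi_{r-1}(1)\le0$ and $(e^x\psi_r''(x))'=e^x\psi_{r-1}''(x+1)\le0$. So all $\psi_r$ are concave by induction. Finally, since $\psi_{r-1}\ge\psi_r$,
\[
\psi_{r-1}(y+\delta)\ge(1-\delta)\psi_{r}(y)+\delta\psi_{r-1}(y+1)=\psi_r(y)+\delta\psi_r'(y).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
(a) The set $D$ is the disjoint union of the subtrees rooted at its minimal vertices. Given $(B_u)_{u\in S}$, these subtrees evolve independently from known slacks. By Lemma~\ref{lem:dom} and~\eqref{eq:GW}, the conditional probability of $\{A_D\ge r\}$ is at most $\beta(r)\sum N_vW_v$, where the sum runs over the minimal vertices. By the martingale property, this sum has mean $\theta|D|/m$.

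\medskip\noindent
(b) The shallow ancestors of an edge form an initial part of its branch. Hence~\eqref{eq:sum}, Lemma~\ref{lem:moments} and~\eqref{eq:basic} give
\[
\ET[A_S]\le\frac Cm\sum_e\sum_{v\preceq e,\,v\in S}\frac1{N_v\sigma_v}\le\frac Cm\sum_e\big(h(e)\wedge R\big).
\]

\medskip\noindent
(c) Let $A_{S,v}$ count the shallow failures in the subtree rooted at $v$, and let $g_v(x)$ be its mean when $W_v=x\in[0,1)$. For $v\notin S$ both vanish. By Lemma~\ref{lem:compare}, $h(v,u)\le4R$ for every shallow $u\succeq v$. The computation in (b), started at $v$, therefore gives
\begin{align}\label{eq:gbound}
g_v(x)\le KN_vx,\qquad K=C_0R .
\end{align}

We first show, by induction from the leaves, that $g_v$ is smooth, non-decreasing and concave. Fix $v\in S$, and write $g=g_v$, $N=N_v$ and $\bar x=x+(1-x)/N$. If $N=1$, then $g(x)=x$. In general, put $\Gamma=1+\sum_ug_u$, where $u$ runs over the children of $v$. The law of $Y$ from Lemma~\ref{lem:step} gives $g(x)=N(1-x)^N\int_0^x\Gamma(\bar y)(1-y)^{-N-1}dy$, so
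\begin{align}\label{eq:gode}
(1-x)g'(x)=N\big(\Gamma(\bar x)-g(x)\big).
\end{align}
As $\Gamma$ is non-decreasing, $g(x)\le\Gamma(\bar x)$, and hence $g'\ge0$. Differentiating~\eqref{eq:gode} once and twice, and using that $\Gamma$ is concave and positive, we obtain
\begin{align*}
g''(0)&=(N-1)\big(\Gamma'(1/N)-N\Gamma(1/N)\big)\le0,\\
(1-x)g'''(x)+(N-2)g''(x)&=\frac{(N-1)^2}{N}\Gamma''(\bar x)\le0 .
\end{align*}
Thus $(1-x)^{2-N}g''(x)$ is non-increasing, and $g''\le0$. Together with~\eqref{eq:gbound}, this yields $0\le g'\le KN$.

Next we show, again by induction, that
\[
\ET\big[e^{A_{S,v}/(2K^2)}\mid W_v=x\big]\le f(x):=e^{g_v(x)/K^2}.
\]
On $F$, put $z=\Delta g'(Y)/K^2\in[0,1/K]$. By~\eqref{eq:gode}, $\Gamma(W')=g(Y)+K^2z$. The induction hypothesis bounds the left-hand side by
\[
\Prob(F^c)+\E\big[\one_Fe^{(\Gamma(W')-1/2)/K^2}\big]\le\Prob(F^c)+\E\big[\one_Ff(Y)e^{z-z^2/2}\big]\le\Prob(F^c)+\E\big[\one_Ff(Y)(1+z)\big].
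\]
Since $zf(Y)=\Delta f'(Y)$, the last expression equals $f(x)$ by~\eqref{eq:identity}. Applying this at the root, together with~\eqref{eq:gbound}, completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:lowerproof}
Put $w=\theta/m$. List the vertices of $\T$ as $v_1,\dots,v_m$, with ancestors before descendants. Let $\mathcal F_n$ be generated by $B_{v_1},\dots,B_{v_n}$, and let $A_n$ count the failures among $v_1,\dots,v_n$. Let $\tau$ be the first $n$ with $A_n=k$, or $m$ if there is none. Thus $A_\tau=A\wedge k$. For $e=v_n$, define
\[
\Omega_e=\{A_{n-1}<k\},\qquad b_e=\frac{\ET[W_e';\Omega_e]}{w}\in[0,1].
\]
So $b_e$ is the fraction of the mean slack that reaches $e$ before $k$ failures have been counted.

\begin{lemma}\label{lem:key}
We have $\displaystyle\frac1m\sum_eh(e)\,b_e^{3/2}\le C\,\ET[A\wedge k]$.
\end{lemma}

\begin{proof}
If $v\preceq e$, then $\Omega_e\subseteq\Omega_v$, and $\Omega_v$ is determined before $B_v$ is revealed. The martingale property and H\"older's inequality give
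\[
wb_e\le\ET[W_e';\Omega_v]=\ET[W_v';\Omega_v]\le\ET[(W_v')^3]^{1/3}\,\PT(F_v\cap\Omega_v)^{2/3}.
\]
Since $w\le\theta\sigma_v$, Lemma~\ref{lem:moments} bounds the third moment by $Cw\sigma_v^2$. Hence $\PT(F_v\cap\Omega_v)\ge cwb_e^{3/2}/\sigma_v$. Now $A\wedge k=\sum_v\one_{F_v\cap\Omega_v}$, so~\eqref{eq:sum} and~\eqref{eq:basic} yield
\[
\ET[A\wedge k]\ge cw\sum_eb_e^{3/2}\sum_{v\preceq e}\frac1{N_v\sigma_v}\ge\frac{cw}2\sum_eb_e^{3/2}h(e).\qedhere
\]
\end{proof}

Define the martingale
\[
M_n=\sum_{e\in D}\ET[W_e'\mid\mathcal F_n],\qquad M_0=\theta|D|/m .
\]
Let $v=v_n$, and let $d\le N_v$ be the number of $e\in D$ with $e\succeq v$. Only these terms change at step $n$. Thus $M_{n-1}=z+dW_v$ and $M_n=z+dW_v'$, where $z\ge0$ is $\mathcal F_{n-1}$-measurable. On $F_v$ we have $M_n=y+\delta$, with $y=z+dY_v\ge0$ and $\delta=d\Delta_v\in[0,1]$. Applying~\eqref{eq:identity} to $x\mapsto f(z+dx)$ gives
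\begin{align}\label{eq:Mstep}
f(M_{n-1})=\ET\big[\one_{F_v^c}f(M_n)+\one_{F_v}\big(f(y)+\delta f'(y)\big)\,\big|\,\mathcal F_{n-1}\big].
\end{align}

\medskip\noindent
(a) By~\eqref{eq:Mstep} and Lemma~\ref{lem:psi}, the process $\psi_{k+r-A_n}(M_n)$, stopped at $\tau$, is a submartingale. On $\{A<k\}$ we have $\tau=m$, all events $\Omega_e$ occur, and $\psi_{k+r-A}(M_m)\le\beta(r)M_m$. Using the concavity of $\psi_{k+r}$ for the first inequality, we find
\[
\frac{|D|}m\psi_{k+r}(\theta)\le\psi_{k+r}(M_0)\le\PT(A\ge k)+\beta(r)\frac\theta m\sum_{e\in D}b_e .
\]
By Jensen's inequality, Lemma~\ref{lem:key} and~\eqref{eq:apriori},
\[
\frac1m\sum_{e\in D}b_e\le\Big(\frac1{mR}\sum_eh(e)b_e^{3/2}\Big)^{2/3}\le C\big(\sqrt k/R\big)^{2/3}.
\]
Since $\beta(r)\le Cr^{-1/2}$, this proves (a).

\medskip\noindent
(b) Define $M_n$ with $D$ replaced by the set of all edges. Put $a=\ET[A\wedge k]$, and note that $a\ge\PT(A\ge1)\ge1-e^{-\theta}$. By~\eqref{eq:Mstep} with $f(x)=x^2$, the process $M_n^2-A_n$ is a supermartingale, so $\ET[M_\tau^2]\le\theta^2+a\le Ca$. Since $\Omega_e^c\subseteq\{A\ge k\}\in\mathcal F_\tau$ and $\PT(A\ge k)\le a/k$,
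\[
w\sum_e(1-b_e)\le\ET[M_m;A\ge k]=\ET[M_\tau;A\ge k]\le\frac{Ca}{\sqrt k}.
\]
Distinguishing the cases $b_e\ge1/2$ and $b_e<1/2$ shows that
\[
h(e)\wedge\sqrt k\le2^{3/2}h(e)b_e^{3/2}+2\sqrt k\,(1-b_e).
\]
Averaging over $e$ and using Lemma~\ref{lem:key} gives $\ET[\bh\wedge\sqrt k]\le Ca$. \qed

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta\in(0,1)$. For the lower bound, apply Proposition~\ref{prop:lower}(a) with $r=\lceil\eta k\rceil$ and $R=\sqrt{Lk}$. By~\eqref{eq:ratio},
\[
\frac{\Prob(A\ge k)}{\Pi(k)}\ge\frac{\psi_{k+r}(\theta)}{\Pi(k)}\Big(\Prob(H>L\sqrt k)-L^{-1/2}\Big)-C\eta^{-1/2}L^{-1/3}.
\]
For the upper bound, take $R=\sqrt{k/L}$. If $A\ge k$, then $A_D\ge(1-\eta)k$ or $A_S\ge\eta k$. Proposition~\ref{prop:upper}(a,b), Markov's inequality and~\eqref{eq:ratio} give
\[
\frac{\Prob(A\ge k)}{\Pi(k)}\le\frac{\theta\beta((1-\eta)k)}{\Pi(k)}\Big(\Prob(H>\sqrt k/L)+\sqrt{\pi/L}\Big)+C\eta^{-1}L^{-1/2}.
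\]
The two prefactors do not depend on the graph. By~\eqref{eq:GW}, they tend to $(1+\eta)^{-1/2}$ and $(1-\eta)^{-1/2}$ as $k\to\infty$. Choose first $\eta$ small and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For~\eqref{eq:cutoff}, take $R=4r$ and $K=C_0R$. If $k<K^2$, the claim follows from~\eqref{eq:apriori}. If $k\ge K^2$, Proposition~\ref{prop:upper}(c) gives
\[
\Prob(A_S\ge k/2)\le\frac{e^{\theta/K}-1}{e^{k/(4K^2)}-1}\le\frac CKe^{-k/(4K^2)}\le Ck^{-1/2}e^{-k/(8K^2)}.
\]
Moreover, $\Prob(A_D\ge k/2)\le Ck^{-1/2}\Prob(H>r)$ by Proposition~\ref{prop:upper}(a) and~\eqref{eq:transfer}.

For~\eqref{eq:trunc}, take $R=\sqrt k$. Proposition~\ref{prop:upper}(a,b) gives
\[
\E[A\wedge k]\le\E[A_S]+\sum_{r=1}^k\Prob(A_D\ge r)\le C\,\E[\bh\wedge\sqrt k].
\]
Proposition~\ref{prop:lower}(b) is the reverse bound, and~\eqref{eq:transfer} allows us to replace $\bh$ by $H$.

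For~\eqref{eq:mean}, consider the branch from the root to an edge $e$. Summation by parts, Lemma~\ref{lem:sharp} and~\eqref{eq:basic} give
\[
\sum_j\frac{p_j}{N_j}=\sum_j(N_j-N_{j+1})P_j=\frac\theta m\Big(\sqrt{2/\pi}\,h(e)+O(\log m)\Big).
\]
By~\eqref{eq:sum}, summing over $e$ yields $\ET[A]=\theta\sqrt{2/\pi}\,\ET[\bh]+O(\log m)$. The last bound in~\eqref{eq:compare} completes the proof.
\end{proof}

\section{Universality principle}\label{sec:univ}
\subsection{The range of the power law}
\begin{proof}[Proof of Corollary~\ref{cor:iff}]
(a) Both ``if'' statements are immediate from Theorem~\ref{thm:main}. For the converses, fix $M,\varepsilon>0$ and let $L=L(\theta,\varepsilon)$. If the power law holds at $(ML)^2k$, the upper bound gives $\liminf\Prob(H>M\sqrt k)\ge1-\varepsilon$. If the tail at $k/(2ML)^2$ is $o(k^{-1/2})$, the lower bound gives $\limsup\Prob(H>\sqrt k/M)\le\varepsilon$.

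(b) By (a), the power law holds at every $1\ll k\ll m$ if and only if $H^2/k\to\infty$ in probability for every such $k$. This is equivalent to tightness of $\sqrt m/H$. If $|\Cl_\delta|\ge\delta m$, then $I\ge2\delta\sqrt m$. If $|\Cl_\delta|<\delta m$, then $I\le2\sqrt{\delta m}\,(1+\sqrt\zeta)$, where $\zeta$ is a unit exponential. So tightness is equivalent to~\eqref{eq:macro}.

(c) Choose $t$ with $k/m\ll t\ll1/\ell_m$. With probability tending to one, two uniform edges and a shortest path between them are all present at time $t$. Hence $|\Cl_t|/m\to1$ in probability, and we apply (a) with $H\ge2\sqrt{t|\Cl_t|}$.

(d) Combine (a) with Lemma~\ref{lem:log} and~\eqref{eq:ratio}.
\end{proof}

\subsection{Examples}
\paragraph{Macroscopic components.}
Condition~\eqref{eq:macro} holds if the limiting fraction of edges in the largest component at time $t$ tends to one as $t\downarrow0$. This is known for the configuration model of~\cite{SF}, with the usual convention that the mean degree converges to the mean of the limiting degree law~\cite{Janson}. So the main theorem of~\cite{SF} is a special case of Corollary~\ref{cor:iff}(b). The condition places no restriction on early disconnections, and it allows several macroscopic components.

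The two properties proposed in~\cite[Section~5]{SF} do not suffice for the power law at all sublinear thresholds. Let half of the edges, asymptotically, form a complete graph. Arrange the others in cycles of length $\ell\sim\log m$ through one of its vertices. The first disconnection takes $\Theta_\Prob(\sqrt{m/\ell})$ removals. At any fixed time, with probability tending to one, there is a unique giant and all other components have at most $\ell$ edges. If $\be$ lies in the complete graph, then $H=\Theta_\Prob(\sqrt m)$. If it lies on a cycle, it leaves the giant by time $O_\Prob(1/\ell)$, so $H=O_\Prob(\sqrt{m/\ell})$. Theorem~\ref{thm:main} gives $\Prob(A\ge k)\sim\frac12\Pi(k)$ for $m/\log m\ll k\ll m$.

\paragraph{Uniform random trees.}
Let $G$ be a uniform labeled tree on $m+1$ vertices. Root it at a fixed label, and identify each edge with its endpoint farther from the root. By~\cite{MM}, two given vertices are at distance $d$ with probability
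\[
\frac{d+1}{m+1}\prod_{i=2}^d\Big(1-\frac i{m+1}\Big).
\]
Distances are thus $O_\Prob(\sqrt m)$, and the proof of Corollary~\ref{cor:iff}(c) shows that $m^{1/4}/H$ is tight. Also, $\E|\Cl_t|\le e^{-t}+\sum_{d\ge1}(d+1)e^{-td}\le3/t^2$. Therefore
\[
\E[H]\le2\int_0^\infty\sqrt{(m\wedge3t^{-2})/t}\;dt=O(m^{1/4}).
\]
So $H=\Theta_\Prob(m^{1/4})$. The power law holds for $1\ll k\ll\sqrt m$, the tail is $o(k^{-1/2})$ for $k\gg\sqrt m$, and $\E[A]$ is of order $m^{1/4}$.

\paragraph{Every cutoff occurs.}
Join $s$ paths of length $m/s$ at a common endpoint, where $(\log m)^2\le s\le m$. Distances are at most $2m/s$, so $\sqrt s/H$ is tight. At time $t$, the edge $\be$ is connected to the center with probability at most $s/(mt)$. Independently, the other paths have on average at most $s/t$ edges connected to the center. Thus
\[
\E|\Cl_t|\le m\wedge\Big(\frac2{e^t-1}+\frac{s^2}{mt^2}\Big),
\]
which gives $\E[H]=O(\log m+\sqrt s)=O(\sqrt s)$. The cutoff is therefore of order $s$.

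\subsection{The cycle of stars}
In this section constants may also depend on $s$ and on the Laplace parameter $\lambda$ below. Put $\rho=1/(s+1)$ and $\omega(y)=1-(1-y)e^y$, and let $y_*\in(0,1]$ solve $\omega(y_*)=\rho$. Define
\begin{align}\label{eq:gamma}
\Lambda(y)=\exp\Big(-\int_0^y\frac{2\omega(t)\,dt}{t(\rho-\omega(t))}\Big),\qquad
\frac1\gamma=\rho\int_0^{y_*}\frac{\omega(y)\Lambda(y)}{y^2(\rho-\omega(y))}\,dy .
\end{align}
The last integrand equals $-\Lambda'(y)/(2y)$ and is bounded near zero, so $0<\gamma<\infty$.

Let $R=\gamma\log m$. We show that on the scale $R^2$, the failure size behaves like the total size of the first $R$ generations of a critical branching process (see~\cite{Pakes} for limit theorems on the latter). We use a perturbed test function, in the sense of~\cite{Kushner}.

In a long path of stars, a removal leaves the size essentially unchanged with probability $1-\rho$, and splits the path uniformly with probability $\rho$. Accordingly, put
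\[
\mathcal Sf(x)=(1-\rho)f(x)+2\rho\int_0^1f(\alpha x)\,d\alpha .
\]
The following function is constructed in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:chi}
There is a $\chi\in C^2[0,\infty)$ with $\chi(0)=\chi'(0)=0$ and $|\chi''|\le2$ such that
\[
\chi(x)+\chi'(x)=1+\mathcal S\chi(x+1)-\tfrac12\rho\gamma(x+1),\qquad x\ge0 .
\]
\end{lemma}

Call $v\in\T$ \emph{regular} if its component just before its removal contains no cycle, $N_v\ge R^4$, and $v$ has at most $R^2$ ancestors. Such a component is a path of stars from which at most $R^2=o(N_v)$ pendant edges are missing.

\begin{lemma}\label{lem:errors}
Let $\varepsilon_m\to0$. Put $\varepsilon_v=\varepsilon_m$ if $v$ is regular, and $\varepsilon_v=1$ otherwise. With $x_v=N_vW_v$,
\[
\E\sum_v\varepsilon_v(x_v+x_v^7)=o(R).
\]
\end{lemma}

\begin{proof}
Index the branch from the root to $\be$ by $j=1,\dots,J$. Put $T_j=N_j^2\sigma_j^2=\sum_{i\le j}(N_j/N_i)^2$, and let $N_j=T_j=0$ for $j>J$. Lemma~\ref{lem:moments} gives $\ET[x_v+x_v^7]\le C(N_v/m)(N_v\sigma_v)^6$. By~\eqref{eq:sum} and the Cauchy--Schwarz inequality, the expectation in the lemma is at most
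\begin{align}\label{eq:CSbound}
C\Big(\E\sum_{v\preceq\be}\varepsilon_v^2\Big)^{1/2}\Big(\E\sum_jT_j^6\Big)^{1/2}.
\end{align}

Let $\mathcal G_j$ be generated by $\be$ and the first $j$ components on its branch. A component with $N$ edges contains at least $\rho N-1$ edges of the original cycle. If the cycle is intact, the next removal opens it with probability at least $\rho$. If it is not intact and $N$ exceeds a suitable constant, the next removal hits the middle third of the path with probability at least $c$, and then both pieces have size at most $(1-c)N$. For bounded $N$, every removal has this effect. Hence $\E[N_{j+2}\mid\mathcal G_j]\le(1-c)N_j$, and so
\[
\Prob(J\ge j+l\mid\mathcal G_j)\le\E[N_{j+l}\mid\mathcal G_j]\le Ce^{-cl}N_j .
\]
Minkowski's inequality now gives $\E[T_j^{12}]\le C$. Therefore $\E\sum_jT_j^6\le C\sum_j\Prob(J\ge j)^{1/2}=O(R)$.

The same bound shows that $\E[J]=O(R)$ and that the expected number of steps beyond $R^2$ is $o(1)$. Applied at the first $j$ with $N_j<R^4$, it shows that the expected number of steps with $N_j<R^4$ is $O(\log R)$. Finally, the cycle stays intact for at most $1/\rho$ steps on average. So the first expectation in~\eqref{eq:CSbound} is $o(R)$.
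\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Fix $\lambda>0$, and let $u(a)=\sqrt{2\lambda}\tanh(a\sqrt{\lambda/2})$. Then $u'=\lambda-u^2/2$, and $ca\le u(a)\le\lambda a$ on $[0,1]$.

\medskip\noindent
\emph{The test function.} For $1\le N\le m$ and $x\ge0$, put $a=\log N/\log m$, $\delta_N=1/(1+\log N)$ and
\[
\phi(N,x)=\frac{u(a)}Rx+\frac{u'(a)}{R^2}\chi(x).
\]
Note that $1/R\le C\delta_N$. Since $|\chi(x)|\le x^2$, we can have $\phi<0$ only if $x>c\log N$. The positive part $\phi^+$ therefore satisfies
\begin{align}\label{eq:negpart}
0\le\phi^+-\phi\le CR^{-2}x^2\min\{1,\delta_N(1+x)\}.
\end{align}

We reveal the cut-tree and the cascade together in $m$ steps. Each step takes one current component and reveals its weakest edge $v$ and the variable $B_v$. Given the past, these are independent and $v$ is uniform in the component. The component is then replaced by its pieces. Define
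\[
\mathcal E=\exp\Big(-\frac\lambda{R^2}\#\{\text{failures so far}\}-\sum\phi^+(N,NW)\Big)\le1,
\]
where the sum runs over the current components, with sizes $N$ and slacks $W$. Initially $\mathcal E=1-\theta u(1)/R+O(R^{-2})$, and at the end $\mathcal E=e^{-\lambda A/R^2}$.

\medskip\noindent
\emph{One step.} Here expectations are conditional on the past. Write $x=NW$ and $x'=NW'$, and let $\alpha_iN$ be the sizes of the at most two pieces, so that $\sum_i\alpha_i=1-1/N$. We have $x'\le(x+1)\one_F$ and $\Prob(F)\le x$. Put $X=\one_F+x+x^7$. The step multiplies $\mathcal E$ by $e^{-\Xi}$, where
\[
\Xi=\lambda R^{-2}\one_F+\sum_i\phi^+(\alpha_iN,\alpha_ix')-\phi^+(N,x).
\]
In the $i$th piece, $a$ is replaced by $a+\gamma R^{-1}\log\alpha_i$. We expand $u$ and $u'$ around $a$. We also use~\eqref{eq:negpart}, the bounds $u(a)/N\le C\delta_N/R$ and $\alpha_i\delta_{\alpha_iN}\le\delta_N$, and the boundedness of $\alpha\log^2\alpha$ on $(0,1]$. This gives
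\[
\Xi=\frac{u(a)}R(x'-x)+\frac{\lambda\one_F+u'(a)\Psi}{R^2}+O\Big(\frac{\delta_NX}{R^2}\Big),
\]
where
\[
\Psi=\gamma x'\sum_i\alpha_i\log\alpha_i+\sum_i\chi(\alpha_ix')-\chi(x).
\]
More crudely, $\Xi$ differs from its first term by $O((\one_F+x+x^2)/R^2)$. Hence $\Xi^2=u(a)^2(x'-x)^2/R^2+O(X/R^3)$ and $|\Xi|^3=O(X/R^3)$.

Since $\mathcal E\le1$ both before and after the step, its increment is $\mathcal E(-\Xi+\Xi^2/2)+O(|\Xi|^3)$. By Lemma~\ref{lem:step}, $\E[x'-x]=0$ and $\E[(x'-x)^2]=\Prob(F)+O(x/N)$. Using $\lambda-u^2/2=u'$, we find that the expected increment of $\mathcal E$ is
\begin{align}\label{eq:drift}
-\frac{\mathcal E\,u'(a)}{R^2}\,\E[\one_F+\Psi]+O\Big(\frac{\delta_N(x+x^7)}{R^2}\Big).
\end{align}

We always have $\E[\one_F+\Psi]=O(x+x^7)$. Now suppose that the step is regular. Then $(\alpha_1,\alpha_2)$, with zero for an absent piece, converges in law, uniformly over such steps. The limit is $(1,0)$ with probability $1-\rho$, and $(U,1-U)$ with $U$ uniform otherwise. We have $\int_0^1\alpha\log\alpha\,d\alpha=-1/4$, and $\alpha\mapsto\chi(\alpha x')$ has Lipschitz constant at most $2(x')^2$. Therefore
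\[
\E[\one_F+\Psi]=\E\big[\one_F\big(1+\mathcal S\chi(x')-\tfrac12\rho\gamma x'\big)\big]-\chi(x)+o(1)(x+x^7).
\]
On $F$ we have $x'=NY+1-Y$ with $0\le Y\le x/N$, so we may replace $x'$ by $NY+1$ within the same error. By Lemma~\ref{lem:chi}, the main term then becomes
\[
\E\big[\one_F\big(\chi(NY)+\chi'(NY)\big)\big]-\chi(x)=\E\big[\one_FY\chi'(NY)\big]=O(x^2/N).
\]
The first equality is~\eqref{eq:identity} with $f(w)=\chi(Nw)$. As $\delta_N\to0$ at regular steps,~\eqref{eq:drift} is in all cases $O(R^{-2}\varepsilon_v(x_v+x_v^7))$, with $\varepsilon_v$ as in Lemma~\ref{lem:errors}.

\medskip\noindent
\emph{Conclusion.} Summing over all steps and applying Lemma~\ref{lem:errors} gives $\E[e^{-\lambda A/R^2}]=1-\theta u(1)/R+o(1/R)$. Equivalently,
\[
\int_0^\infty e^{-\lambda x}R\,\Prob(A>xR^2)\,dx\longrightarrow\theta\sqrt{2/\lambda}\,\tanh\sqrt{\lambda/2}=\theta\sqrt{2/\lambda}\sum_{j\in\mathbb Z}(-1)^je^{-|j|\sqrt{2\lambda}}.
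\]
The right-hand side is the Laplace transform of the continuous function $\theta\sqrt{2/(\pi x)}\sum_j(-1)^je^{-j^2/(2x)}$. By the extended continuity theorem~\cite[Section~XIII.1]{Feller}, the integrals of $R\,\Prob(A>xR^2)$ over bounded intervals converge to those of this function. Monotonicity in $x$ turns this into locally uniform convergence on $(0,\infty)$, which is the claimed limit. By Jacobi's triple product, the series equals $\prod_{j\ge1}(1-q^{2j})(1-q^{2j-1})^2$ with $q=e^{-1/(2x)}$, so it lies in $(0,1)$.
\end{proof}

Theorem~\ref{thm:CS} accounts for the simulations of $CS(n,4)$ in~\cite{SF}. The curves $k^{1/2}\Prob(A\ge k)$ do converge to a single nontrivial function, but of $k/(\log m)^2$ instead of $k/m$.

\appendix
\section{List of variables}\label{app:list}
\begin{center}
\begin{tabular}{|c|l|}
\hline
$A$, $\Pi(k)$ & Failure size; the tail $2\theta(2\pi k)^{-1/2}$\\
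$\be$, $\Cl_t$ & Uniformly chosen edge; its percolation cluster at time $t$\\
$H$, $I$ & Percolation integrals, see~\eqref{eq:H}\\
$\T$, $N_v$ & Cut-tree; size of the component from which $v$ is removed\\
$W_v$, $W_v'$, $F_v$ & Slack before and after the step at $v$; event that $v$ fails\\
$h(e)$, $\bh$ & Height of $e$ and of $\be$, see~\eqref{eq:h}\\
$S$, $D$ & Edges of height at most $R$; edges of height more than $R$\\
$Z(q)$, $\psi_r(x)$ & Total progeny from $q$ ancestors; its tail for $\Poi(x)$ ancestors\\
\hline
\end{tabular}
\end{center}

\section{Proofs of auxiliary results}\label{app:proofs}
\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
We use Lindeberg's replacement method. Put $\delta=1/N_j$. Since $w\le\theta\delta$ and $\sigma_j^2\le2\delta$, it suffices by~\eqref{eq:second} to show that
\[
\E[W_{j+1}^2]=2\sqrt{2/\pi}\,w\sigma_j+O(w\delta).
\]
Let $\mathcal N$ be standard normal, and define
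\[
\varphi(x,t)=\E\big[(x+\sqrt t\mathcal N)\,|x+\sqrt t\mathcal N|\big]=2\int_0^x\E|y+\sqrt t\mathcal N|\,dy .
\]
Then $\varphi(0,t)=0$ and $\varphi_t=\varphi_{xx}/2$. For $x\ge0$ we have $\varphi_{xx}=2\Prob(|\mathcal N|\le x/\sqrt t)$, so $|\varphi_{xx}|\le2$, $|\varphi_{xxx}|\le Ct^{-1/2}$ and $|\varphi_{xxt}|\le C/t$.

Put $t_i=\delta^2+\sigma_j^2-\sigma_i^2$ for $0\le i\le j$. By~\eqref{eq:identity}, with $F,Y,\Delta$ referring to step $i$,
\[
\E[\varphi(W_{i+1},t_i)]-\E[\varphi(W_i,t_{i-1})]=\E\big[\one_F\big(\varphi(Y+\Delta,t_i)-\varphi(Y,t_{i-1})-\Delta\varphi_x(Y,t_{i-1})\big)\big].
\]
By Taylor's theorem, the expression in parentheses equals
\[
\tfrac12\Delta^2\varphi_{xx}(y,t_{i-1})-\tfrac12N_i^{-2}\varphi_{xx}(Y+\Delta,t)
\]
for some $y\in[Y,Y+\Delta]$ and $t\in[t_i,t_{i-1}]$. As $1/N_i\le\delta\le\sqrt{t_i}$, its absolute value is at most $CN_i^{-2}(Y+\delta t_i^{-1/2})$. Summing over $i$ and using Lemma~\ref{lem:moments}, we obtain
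\[
\big|\E[\varphi(W_{j+1},\delta^2)]-\varphi(w,t_0)\big|\le Cw\sigma_j^2+Cw\delta\sum_{i\le j}\frac{\sigma_i^2-\sigma_{i-1}^2}{\sigma_i\sqrt{t_i}}.
\]
Since $t_i\ge\sigma_j^2-\sigma_{i-1}^2$, the last sum is at most $\int_0^{\sigma_j^2}(t(\sigma_j^2-t))^{-1/2}dt=\pi$. So the right-hand side is $O(w\delta)$.

Finally, the integral formula for $\varphi$ gives $|\varphi(x,\delta^2)-x^2|\le2\delta x$ and $\varphi(w,t_0)=2w\sqrt{2t_0/\pi}+O(w^2)$. As $\E[W_{j+1}]=w$ and $|\sqrt{t_0}-\sigma_j|\le\delta$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
For $0<y<y_*$, put
\[
\kappa(y)=\frac{\rho\gamma\Lambda(y)}{y^2(\rho-\omega(y))},\qquad f_y(x)=1-yx-e^{-yx},\qquad\chi(x)=\int_0^{y_*}f_y(x)\kappa(y)\,dy .
\]
The function $\rho-\omega$ has a simple zero at $y_*$, so $\Lambda(y_*)=0$. Direct differentiation gives $-\Lambda'=2y\omega\kappa/(\rho\gamma)$ and $-(\Lambda/y^2)'=2\kappa/(\gamma y)$. Together with~\eqref{eq:gamma}, these identities yield
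\begin{align}\label{eq:kappa}
\int_0^{y_*}\omega\kappa\,dy=1,\qquad\int_0^{y_*}y\omega\kappa\,dy=\frac{\rho\gamma}2,\qquad2\rho\int_y^{y_*}\frac{\kappa(t)}t\,dt=(\rho-\omega(y))\kappa(y).
\end{align}
Since $\omega'(y)=ye^y$, we have $|f_y''|\le y^2\le2\omega(y)$. Hence $\chi$ is well defined and twice continuously differentiable, with $\chi(0)=\chi'(0)=0$ and $|\chi''|\le2$.

Next, $\int_0^1f_y(\alpha x)\,d\alpha=y^{-1}\int_0^yf_t(x)\,dt$. Fubini's theorem and the last identity in~\eqref{eq:kappa} give
\[
\mathcal S\chi(x)=\int_0^{y_*}(1-\omega(y))f_y(x)\kappa(y)\,dy .
\]
On the other hand,
\[
f_y(x)+f_y'(x)=(1-\omega(y))f_y(x+1)+\omega(y)\big(1-y(x+1)\big).
\]
Integrating against $\kappa$ and using the first two identities in~\eqref{eq:kappa} proves the lemma.
\end{proof}

\end{document}
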